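# Every 5-regular graph has a {1,4}-factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 5-regular graph has a spanning subgraph in which every vertex has degree 1 or 4. This settles the zero-sum 3-magic conjecture of Akbari, Rahmati and Zare, which is also the smallest open case of a conjecture of Akbari and Kano. We further show that, for odd $t$, the least odd $r>2t$ for which some $r$-regular graph has no $\{t,r-t\}$-factor is of order $t^2$. The previous lower bound was linear in $t$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. A loop contributes 2 to the degree. An *$\{a,b\}$-factor* is a spanning subgraph in which every degree is $a$ or $b$.

### Previous results

Akbari and Kano [1] conjectured that for odd $r$ and $0<t<r/2$, every $r$-regular graph has a $\{t,r-t\}$-factor. They proved this for $r\ge5$ when $t$ is even, and when $t$ is odd and $r\le 3t$. The case $r=3$ is due to Tutte. Axenovich and Rollin [4] gave counterexamples for odd $t$ and odd $r\ge(t+1)(t+2)$. This left open the odd pairs with
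$$3t<r<(t+1)(t+2);$$
see [5, Theorem 1.3].

The first such pair, and the only one with $t=1$, is $(r,t)=(5,1)$. It is equivalent to the conjecture of Akbari, Rahmati and Zare [2] that every 5-regular graph has a zero-sum 3-magic labeling. It is also stated as an open problem in [4] and as a conjecture in [5].

It holds trivially for graphs with a perfect matching, such as the 4-edge-connected ones. Bernshteyn et al. [5] proved structural restrictions on a minimal counterexample, and Wang [10] treated graphs in which every edge lies in a triangle. The preprint [7] claims a proof, but it passes through the false assertion that every 5-regular graph has a perfect matching.

### New results

**Theorem 1.** *Every 5-regular graph has a $\{1,4\}$-factor.*

**Theorem 2.** *Let $r,t$ be odd with $3t<r\le (t+1)(t+9)/4$. Then every $r$-regular graph has a $\{t,r-t\}$-factor.*

**Theorem 3.** *Let $r,t$ be odd and positive with $r\ge (t^2+7t+4)/2$. Then some simple $r$-regular graph has no $\{t,r-t\}$-factor.*

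Theorem 2 extends the positive range from $3t$ to about $t^2/4$. Theorem 3 lowers the start of the negative range from about $t^2$ to about $t^2/2$. The two ranges meet for $t=1$. For $t\ge3$ a gap remains, beginning with $(13,3)$ and $(15,3)$.

Theorem 1 also answers questions from [4] and [5]; see Section 5.

### Method

We adapt the scheme Patakfalvi [9] used to prove that line graphs of cubic graphs are normal. He compensates for missing perfect matchings with an inclusion-maximal set of exceptional vertices, the complement of a minimal vertex cover. He then passes to a bipartite graph with odd components on one side. By regularity, an edge count at a Hall obstruction exposes a small cut, and small cuts are handled by decomposing and capping with gadgets.

Our exceptional vertices are those that receive degree 4. Sections 2 and 3 eliminate the relevant small cuts. Section 4 takes a maximal set of exceptional vertices and carries out the count, which here becomes a discharging argument.

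### Notation and tools

We write $\partial X$ for the set of edges with exactly one end in $X$, and $d(X)=|\partial X|$. We write $e(X,Y)$ for the number of edges between disjoint sets $X,Y$, and $e(X)$ for the number of edges inside $X$. In a regular graph of odd degree, $d(X)\equiv|X|\pmod 2$. Functions on vertices are extended to sets by summation. To *splice* two dangling edges is to join them into one edge.

A red/blue edge colouring of an $r$-regular graph is *good* if every red degree is $t$ or $r-t$. Swapping the colours preserves goodness. In Sections 2–5, $(r,t)=(5,1)$.

Besides the theorems of Hall and Menger, we use three classical results [3, 8].

**Ore's theorem.** Let $(S,T)$ be the classes of a bipartite graph, and let $f\ge0$ be integer-valued with $f(S)=f(T)$. There is a spanning subgraph with degrees $f$ if and only if
$$f(Y)\le\sum_{b\in T}\min\{f(b),e(b,Y)\}\qquad\text{for all }Y\subseteq S. \tag{1}$$

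**The Gallai–Edmonds theorem.** Every graph $G$ has a vertex set $A$ such that each component of $G-A$ has a perfect matching or is factor-critical, and $A$ can be matched into distinct factor-critical components. (A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.)

**Tutte's $f$-factor theorem.** A graph $H$ has a spanning subgraph with prescribed degrees $f\geq0$ if and only if, for all disjoint vertex sets $S,T$,
$$\eta(S,T):=f(S)-f(T)+\sum_{v\in T}\deg_{H-S}(v)-\sum_K c_K\ \ge 0 .$$
Here $K$ runs over the components of $H-S-T$, and $c_K\in\{0,1\}$ is the parity of $f(K)+e(K,T)$. One always has $\eta(S,T)\equiv f(V(H))\pmod2$.

## 2. First reductions

In Sections 2–4, $G=(V,E)$ is a 5-regular graph with no good colouring and with as few vertices as possible. It is connected and has no perfect matching. Reductions of the following kind, including the argument for 3-edge cuts, appear in [5].

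**Lemma 4.**

(a) *If $|X|\ge2$ and $|V\setminus X|\ge2$, then $d(X)\ge4$.*

(b) *No two distinct vertices are joined by parallel edges.*

(c) *Suppose $d(X)=5$, and $G[X]-v$ has a perfect matching for every $v\in X$ incident with $\partial X$. Then $|X|=1$.*

*Proof.* (a) Suppose $d(X)\le3$. We complete each side of the cut to a smaller 5-regular graph and colour it by minimality.

If $d(X)=1$, attach the cut edge to a new vertex with two loops. If $d(X)=2$, splice the two cut edges. In both cases, after a possible colour swap, the colourings of the two sides agree on $\partial X$. Together they give a good colouring of $G$.

Now let $\partial X=\{e_1,e_2,e_3\}$. Up to swapping, the cut has four colour patterns: the constant pattern $p_0$, and the patterns $p_i$ in which $e_i$ differs from the other two edges. Attaching all three edges to a new vertex with one loop shows that each side admits some nonconstant pattern. Attaching $e_i$ to a new vertex with two loops and splicing the other two edges shows that each side admits $p_0$ or $p_i$, for every $i$. So either both sides admit $p_0$, or one side admits all of $p_1,p_2,p_3$. In either case the sides share a pattern, a contradiction.

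(b) Let $e,e'$ both join $u$ and $v$. Pair the three other half-edges at $u$ with the three other half-edges at $v$. Delete $u,v,e,e'$ and splice each pair, discarding any closed curve that contains no vertex.

Take a good colouring of this smaller graph and transfer it back, colouring discarded edges blue. Apart from $e,e'$, the vertices $u$ and $v$ now have the same red degree $k$. For $k=0,1,2,3$, colour respectively $1,0,2,1$ of the edges $e,e'$ red. The resulting colouring of $G$ is good.

(c) If $|X|>1$, contract $X$ to one vertex and colour the smaller graph. After a swap, exactly one edge of $\partial X$ is red. Let $v$ be its end in $X$. Colour a perfect matching of $G[X]-v$ red and the rest of $G[X]$ blue. This gives a good colouring of $G$. ∎

## 3. Bipartite pieces

A *piece* is an ordered pair $(S,T)$ of disjoint vertex sets such that:

- no edge or loop has both ends in $S$;
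- no two distinct vertices of $T$ are adjacent;
- each vertex of $T$ has at most one loop.

Its *defect* is the number of loops at $T$ plus the number of edges from $T$ to $V\setminus(S\cup T)$. Deleting vertices from $T$ does not increase the defect.

**Lemma 5.** *If a piece has $|S|=|T|+1$ and defect at most 1, then $T=\emptyset$.*

*Proof.* Take a counterexample with $X=S\cup T$ as small as possible, so $|X|\ge3$. Call the edges of $\partial X$ incident with $S$ *terminals*. For $Y\subseteq S$, let $N(Y)$ be its set of neighbours in $T$. We claim that
$$|N(Y)|\ge|Y|+1\ \text{ if }1\le|Y|\le|S|-2,\qquad N(Y)=T\ \text{ if }|Y|\ge|S|-1. \tag{2}$$
If the first statement failed, we could choose $T'\subseteq T\setminus N(Y)$ with $|T'|=|S\setminus Y|-1\ge1$. Then $(S\setminus Y,T')$ would be a smaller counterexample. The second holds because each vertex of $T$ has at least three distinct neighbours in $S$, by Lemma 4(b).

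By (2) and Hall's theorem, $G[X]-s$ has a perfect matching for each $s\in S$. Hence:

$(*)$ If one terminal is red and the rest of $\partial X$ is blue, the colouring extends to $G[X]$ with all red degrees in $X$ equal to 1.

If the defect is 0, then $\partial X$ consists of five terminals, contrary to Lemma 4(c). So the defect is 1. Let $q\in T$ be the vertex responsible.

**Case 1: $q$ is incident with an edge $g\in\partial X$.**

There are six terminals $y_1,\dots,y_6$. Delete $X$, attach $y_1,\dots,y_5$ to one new vertex, and splice $y_6$ with $g$. Take a good colouring of this smaller graph in which the new vertex has red degree 1. The red edges of $\partial X$ then form $\{y_i\}$ or $\{y_i,y_6,g\}$ for some $i\le5$.

It suffices to extend this colouring into $X$. The first pattern extends by $(*)$, so consider the second.

Suppose $y_i,y_6$ have distinct ends $s,s'\in S$. By (2) and Hall's theorem there is a perfect matching between $S\setminus\{s,s'\}$ and $T\setminus\{q\}$. Colour it red and the rest of $G[X]$ blue.

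Suppose instead that they have a common end $s\in S$. Put $f(s)=2$, $f(q)=3$, and $f=1$ elsewhere in $X$. Then $f(S)=f(T)$. For $|Y|\le|S|-2$, condition (1) follows from (2). For $|Y|\ge|S|-1$ we have $e(q,Y)\ge3$, so the right side of (1) equals $f(T)$. Colour a subgraph with degrees $f$ red and the rest of $G[X]$ blue. Then $s$ and $q$ have red degree 4, and the other vertices of $X$ have red degree 1.

Either way $G$ has a good colouring, a contradiction.

**Case 2: $q$ has a loop.**

Now $\partial X$ consists of seven terminals. Put $f(q)=2$ and $f=1$ on $T\setminus\{q\}$. For $Y\subseteq S$ define
$$\sigma(Y)=\sum_{b\in T}\min\{f(b),e(b,Y)\}-|Y| .$$
This function is submodular. By (2), $\sigma(S)=0$, and $\sigma(Y)\ge1$ for every nonempty proper subset $Y$ of $S$. Call $Y$ *tight* if $\sigma(Y)=1$ and $e(q,Y)\le1$. A tight set is nonempty and satisfies $|N(Y)|=|Y|+1$.

*Every tight set $Y$ is incident with at least two terminals.* Suppose it is incident with at most one. If $q\notin N(Y)$, then $(N(Y),Y)$ is a smaller counterexample. Otherwise let $v$ be the neighbour of $q$ in $Y$. The piece $(N(Y)\setminus\{q\},\,Y\setminus\{v\})$ has defect at most 1, so minimality gives $Y=\{v\}$. Then $v$ has two neighbours in $T$ and at most one terminal, so its degree is at most 3. This is impossible.

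Choose two terminals $y_6,y_7$ by the first applicable rule:

1. If two terminals have a common end in $S$, choose two such terminals.
2. If a tight set exists, take an inclusion-minimal tight set $Y_0$ and choose two terminals incident with it.
3. Choose any two terminals.

Let $s$ be the end of $y_6$ in $S$.

*Every tight set $Y$ containing $s$ is incident with both $y_6$ and $y_7$.* Only rule 2 needs an argument. Since $q$ has three neighbours in $S$, we have $Y\cup Y_0\ne S$, and so $\sigma(Y\cup Y_0)\ge1$. Submodularity gives $\sigma(Y\cap Y_0)\le1$. As $s\in Y\cap Y_0$, this intersection is tight. Therefore $Y_0\subseteq Y$.

Delete $X$, attach the other five terminals $y_1,\dots,y_5$ to a new vertex, and splice $y_6$ with $y_7$. As in Case 1, it remains to extend a pattern whose red edges are $\Gamma=\{y_i,y_6,y_7\}$ for some $i\le5$.

For $v\in S$, let $\gamma(v)$ be the number of edges of $\Gamma$ at $v$. Our choice ensures $\gamma(v)\le1$ for $v\ne s$. Put
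$$f(s)=4-\gamma(s),\qquad f(v)=1-\gamma(v)\quad(v\in S\setminus\{s\}).$$
Then $f\ge0$ and $f(S)=|S|=f(T)$. If $s\notin Y$, condition (1) follows from $\sigma(Y)\ge0$. If $s\in Y$, it reads
$$\sigma(Y)+\gamma(Y)\ge3 .$$
This is clear if $Y=S$ or $\sigma(Y)\ge2$, and we have just proved it for tight $Y$. In the remaining case $\sigma(Y)=1$ and $e(q,Y)\ge2$, so $|N(Y)|=|Y|$. By (2), $Y$ omits just one vertex of $S$, and so $\gamma(Y)\ge2$.

Ore's theorem therefore gives a subgraph between $S$ and $T$ with degrees $f$. Colour it and the loop at $q$ red, and the rest of $G[X]$ blue. Then $s$ and $q$ have red degree 4, and the other vertices of $X$ have red degree 1. This is again a contradiction. ∎

**Corollary 6.** *A piece with $|S|=|T|\ge1$ has defect at least 3.*

*Proof.* Suppose the defect is at most 2. Delete a vertex $b$ from $T$, choosing one that contributes to the defect if possible. Lemma 5 applies to what remains, so $T=\{b\}$ and $|S|=1$. Since $b$ has at most one loop, it sends at least two edges to $S$. This contradicts Lemma 4(b). ∎

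## 4. Proof of Theorem 1

### 4.1 A maximal set of exceptional vertices

Take $A$ from the Gallai–Edmonds theorem, and let $B$ be the set of factor-critical components of $G-A$. Let $H$ be the bipartite multigraph with classes $A$ and $B$ formed by the edges of $G$ between $A$ and these components. The degree of $b\in B$ in $H$ is the odd number $d(b)$.

No $b\in B$ contains all but one vertex of $G$, since $G$ is connected and has no perfect matching. So by Lemma 4(a) and (c), each $b\in B$ with $d(b)\le5$ is a single vertex of $G$. It has two, one or no loops according as $d(b)=1,3,5$.

Put $\operatorname{cap}(b)=2$ if $d(b)=3$, and $\operatorname{cap}(b)=1$ otherwise. Call $R\subseteq A$ *admissible* if some $F\subseteq E(H)$ satisfies
$$\deg_F=4\ \text{on }R,\qquad \deg_F=1\ \text{on }A\setminus R,\qquad \deg_F\le \operatorname{cap}\ \text{on }B .$$
The empty set is admissible. Fix an **inclusion-maximal** admissible set $R$.

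Call $b\in B$ *missed* if $\deg_F(b)=0$ and $d(b)\ge3$. Among the sets $F$ that witness the admissibility of $R$, fix one with the fewest missed elements. Colour $F$ red and $E(H)\setminus F$ blue.

Suppose nothing is missed. Colour the following edges of $G$ red as well:

- a perfect matching of each even component of $G-A$;
- when $\deg_F(b)=1$, a perfect matching of $b$ minus the end of its red edge;
- when $\deg_F(b)\in\{0,2\}$, all loops at the single vertex $b$.

Colour all remaining edges blue. This is a good colouring of $G$, which is impossible. Hence some $z\in B$ is missed. Fix $z$.

### 4.2 The Hall obstruction

Direct the red edges of $H$ from $B$ to $A$, and the blue edges from $A$ to $B$. Let $D$ be the digraph induced by the vertices from which $z$ can be reached, including $z$. No arc enters $D$ from outside.

Let $b\in B\cap V(D)$ with $b\ne z$. Swapping colours along a directed path from $b$ to $z$ lowers $\deg_F(b)$ by one, raises $\deg_F(z)$ by one, and changes no other degree. By the choice of $F$, this must make $b$ missed. Thus $\deg_F(b)=1$ and $d(b)\ge3$. In particular, for every $b\in B\cap V(D)$, all edges of $H$ at $b$ are arcs of $D$.

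Let $L=\{b\in B\cap V(D):d(b)=3\}$. Form $D^+$ by adding a sink $\omega$, one arc from each vertex of $L$ to $\omega$, and one further arc from $z$ to $\omega$. The new arcs are uncoloured. Each $b\in B\cap V(D)$ sends exactly $\operatorname{cap}(b)-\deg_F(b)$ arcs to $\omega$.

For $Z\subseteq V(D)$, let $o(Z)$ be the number of arcs of $D^+$ leaving $Z$. The function $o$ is submodular. Since every vertex of $D$ reaches $z$,
$$o(Z)\ge1+|Z\cap L|\qquad(Z\ne\emptyset). \tag{3}$$

**Claim 1.** *Every vertex of $D$ lies in a set $Z\subseteq V(D)$ with $o(Z)\le2$.*

*Proof.* Vertices in $B\cup R$ have out-degree at most 2 in $D^+$. Suppose the claim fails for $a\in A\setminus R$. By Menger's theorem there are three arc-disjoint directed paths from $a$ to $\omega$. Swap the colours of their coloured arcs. This raises $\deg_F(a)$ to 4, preserves the other degrees in $A$, and respects the capacities. So $R\cup\{a\}$ is admissible, contrary to maximality. ∎

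Give red arcs of $D$ weight 4 and blue arcs weight 1. Let $w^-(Z)$ and $w^+(Z)$ be the total weights of the arcs of $D$ entering and leaving $Z$. Define the *excess*
$$x(Z)=w^-(Z)-w^+(Z)+2|Z\cap L|. \tag{4}$$
The excess is additive over vertices, and every vertex has nonnegative excess:

| Vertex | Excess |
|---|---|
| $a\in A\setminus R$ | the number of half-edges of $G$ at $a$ that do not belong to arcs of $D$ |
| $a\in R$ | at least $15$ |
| $b\in B\setminus\{z\}$ with $d(b)\in\{3,5\}$ | $0$ |
| $b\in B\setminus\{z\}$ with $d(b)\ge7$ | $d(b)-5\ge2$ |
| $z$ | at least $5$ |

**Claim 2.** *Let $Z\subseteq V(D)$ be nonempty with $x(Z)\le1$.*

(a) *If $|Z\cap L|\le1$ and at most one arc enters $Z$, then $Z=\{a\}$ with $a\in A\setminus R$.*

(b) *Suppose $Z\cap L=\emptyset$, no red arc enters $Z$, and exactly one arc leaves $Z$, this arc being red. Then $Z$ consists of a single vertex of $G$.*

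*Proof.* By the table, $Z$ avoids $R\cup\{z\}$, every element of $Z\cap B$ is a single vertex of $G$, and no edge or loop has both ends in $Z\cap A$. Hence $(Z\cap A,Z\cap B)$ is a piece. Its defect is
$$|Z\cap L|+\#\{\text{blue arcs entering }Z\}+\#\{\text{red arcs leaving }Z\}.$$
Every vertex of $Z$ meets exactly one red arc, so
$$|Z\cap A|-|Z\cap B|=\#\{\text{red arcs entering }Z\}-\#\{\text{red arcs leaving }Z\}.$$

(a) By (4), $w^+(Z)\le w^-(Z)+2$. If no red arc enters, then $w^+(Z)\le3$, so no red arc leaves. The piece then has equal sides and defect at most 2, contrary to Corollary 6.

So the only entering arc is red, and $w^+(Z)\le6$. If a red arc leaves, exactly one does. The piece again has equal sides and defect at most 2, which is impossible. Thus $|Z\cap A|=|Z\cap B|+1$ and the defect is at most 1. Lemma 5 gives $Z=\{a\}$.

(b) Here $|Z\cap B|=|Z\cap A|+1$, and $(Z\cap B,Z\cap A)$ is also a piece. No blue arc leaves $Z$, so its defect is at most $x(Z)\le1$. Lemma 5 gives $Z\cap A=\emptyset$. ∎

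### 4.3 A partition of $D$

A *block* is an inclusion-maximal set $Z\subseteq V(D)$ with $o(Z)=1$. Its unique leaving arc is its *exit*. By (3) and submodularity, blocks are pairwise disjoint and avoid $L$. No arc joins two different blocks, since their union would have $o=1$.

Let $U$ be the set of vertices of $D$ in no block. For $v\in U$, every set containing $v$ has $o\ge2$, and Claim 1 gives one with $o=2$. By submodularity there is a unique maximal such set, $M(v)$.

If $v'\in M(v)\cap U$, then $M(v)\subseteq M(v')$. Hence $v\in M(v')$, and the two sets are equal. So the sets $M(v)\cap U$ partition $U$. We call them *classes*.

We shall use the following fact:
$$\text{if an arc goes from }M(v)\text{ to a block }Z,\text{ then }Z\subseteq M(v). \tag{5}$$
Indeed, $o(M(v)\cup Z)\le2+1-1$. This follows from submodularity if the two sets meet, and by counting arcs if they are disjoint.

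A block is *internal* to a class $Q$ if its exit ends in $Q$ and every arc entering it starts in $Q$. A block internal to no class is *external*. A *part* is a class together with its internal blocks. The parts and the external blocks partition $V(D)$.

Group the arcs of $D$ leaving a part $P$ into *bundles*:

- Each arc from $P$ to another part is, by itself, a *forward* bundle.
- The arcs from $P$ to an external block $Z$, if there are any, form one bundle. It is *returning* if the exit of $Z$ ends in $P$, and *forward* otherwise.

Let $k(P)$ be the number of forward bundles leaving $P$. Then
$$|P\cap L|\le1,\qquad k(P)+|P\cap L|\le2. \tag{6}$$
To see this, let $Q=M\cap U$ be the class of $P$, where $M=M(v)$. The first inequality follows from (3) applied to $M$.

For the second, note that all arcs leaving $P$ start in $Q$. Each forward bundle yields an arc leaving $M$. If the bundle goes to another part, take its single arc, which ends in $U\setminus Q$. If it goes to a block, take the exit of that block, which leaves $M$ by (5). These arcs are distinct from one another and from the arcs joining $P\cap L$ to $\omega$. Since $o(M)=2$, (6) follows.

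Each external block $Z$ receives at most one returning bundle. It also receives at least one forward bundle. If its exit ends in a class, this is because $Z$ is not internal to that class. If its exit ends in $\omega$, then $z\in Z$ and $w^-(Z)=x(Z)>0$, and every bundle entering $Z$ is forward.

### 4.4 Discharging

Parts and external blocks send charge to one another in the direction of the arcs. The *standard amounts* are as follows:

- a forward bundle of total weight $w$ carries $w+2$;
- a returning bundle of total weight $w$ carries $w$;
- the exit of an external block carries its weight plus 2, or nothing if it ends in $\omega$.

There is one exception. Call a part $P$ *special* if $P=\{a\}$ with $a\in A\setminus R$ and $k(P)=2$. A special part sends 3 along each forward bundle and nothing along a returning bundle.

A special part has at most four leaving arcs, all blue. So its forward bundles have weight at most 3, and a returning bundle from it has weight at most 2. Consequently:

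- every bundle carries at least its standard amount minus 2;
- every forward bundle carries at least 3;
- every arc entering a part carries exactly its weight plus 2.

We show that every part and every external block receives at least as much as it sends, and that the one containing $z$ receives strictly more. This is impossible, so it proves Theorem 1.

**Parts.** A special part receives 6 along its red entering arc and sends 6. It does not contain $z$.

Let $P$ be any other part, and let $i$ be the number of arcs entering it. By (4) and (6), its net gain is
$$w^-(P)+2i-w^+(P)-2k(P)=x(P)+2i-2\bigl(k(P)+|P\cap L|\bigr)\ge x(P)+2i-4. \tag{7}$$
This is positive if $z\in P$. Suppose $z\notin P$. The gain is nonnegative if $i\ge2$, or if $i=1$ and $x(P)\ge2$.

If $i=0$, then $w^+(P)\ge1$ because $P$ reaches $z$, and so $x(P)\le1$ by (4) and (6). Thus in all remaining cases $i\le1$ and $x(P)\le1$. Claim 2(a) gives $P=\{a\}$ with $a\in A\setminus R$, so $i=1$. As $P$ is not special, $k(P)\le1$. The middle expression in (7) is therefore nonnegative.

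**External blocks.** An external block $Z$ receives at least 3. If $z\in Z$, its exit ends in $\omega$, so it sends nothing and gains strictly. If its exit is blue, it sends 3.

Suppose its exit is red, so that it sends 6, and suppose it receives at most 5. Then it receives exactly one forward bundle and at most one returning bundle.

No red arc enters $Z$. A bundle containing a red arc does not come from a special part. It would carry at least 6 if forward. If returning, it would carry at least 4, in addition to at least 3 from the forward bundle.

Next, $w^-(Z)\le5$. If at most one of the bundles entering $Z$ comes from a special part, then $Z$ receives at least $w^-(Z)+2-2$. If two do, then $w^-(Z)\le3+2$.

Hence $x(Z)=w^-(Z)-4\le1$, and by Claim 2(b), $Z$ is a single vertex of $G$. By Lemma 4(b), a forward bundle from a special part to $Z$ is one blue arc, so it carries its standard amount. A returning bundle from a special part cannot exist, because its arcs would be parallel in $G$ to the exit of $Z$. Thus $Z$ receives the full standard amount
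$$w^-(Z)+2=x(Z)+6\ge6,$$
a contradiction. This completes the proof of Theorem 1. ∎

## 5. Consequences

A *zero-sum 3-magic labeling* assigns nonzero elements of $\mathbb Z_3$ to the edges so that the sum at every vertex is zero. A *$(4,1)$-colouring* is an edge colouring in which every vertex sees one colour four times and another colour once. A vertex colouring of a hypergraph is *conflict-free* if every hyperedge contains some colour exactly once.

**Corollary 7.**

(a) *Every 5-regular graph has a zero-sum 3-magic labeling.*

(b) *Every 5-regular graph has a $(4,1)$-colouring.*

(c) *For $\Delta\ge2$, every 5-uniform hypergraph of maximum degree $\Delta$ has a conflict-free colouring with $\Delta$ colours.*

Part (a) is the conjecture of [2]. Part (b) answers a question of [5]. Part (c) settles the 5-uniform case left open in [4].

*Proof.* A good colouring is a $(4,1)$-colouring. Labelling its red edges 1 and its blue edges 2 gives vertex sums 6 or 9. This proves (a) and (b).

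For (c) with $\Delta=2$, regard hyperedges as vertices, degree-two vertices as edges, and degree-one vertices as dangling edges. Take two copies, splice corresponding dangling edges, and apply Theorem 1. Axenovich and Rollin [4, Section 2] prove that the statement for $\Delta$ implies the statement for $\Delta+1$. ∎

## 6. Proof of Theorem 2

For $t=1$ this is Theorem 1, so let $t\ge3$. Let $p$ be the odd number among $(t+5)/2$ and $(t+7)/2$. From $r\le(t+1)(t+9)/4=(t+5)^2/4-4$ we obtain
$$p\le t+2,\qquad r\le pt,\qquad r+3\le p(t+5-p). \tag{8}$$

Let $G=(V,E)$ be a connected $r$-regular graph. Call $X\subseteq V$ *thin* if $|X|$ is odd and $d(X)\le p-2$. The next proof adapts the usual edge count for regular factors (see [6]) to a precoloured boundary.

**Lemma 8.** *If there is no thin set, then $G$ has a $t$-factor. If $X$ is an inclusion-minimal thin set, then every colouring of $\partial X$ extends to $G[X]$ so that all red degrees in $X$ are $t$ or $r-t$.*

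*Proof.* For the first statement put $X=V$. For the second, $d(X)$ is odd, so after a swap we may assume that an odd number of edges of $\partial X$ are red. In both cases $G[X]$ is connected: a disconnected thin set would have a thin component.

For $v\in X$, let $h(v)$ count the edges of $\partial X$ at $v$, and let $\rho(v)$ count the red ones. Put $k=d(X)\le p-2\le t$ and $f=t-\rho$. Then $f\ge0$ and $f(X)$ is even. We seek a subgraph of $G[X]$ with degrees $f$. By Tutte's theorem and parity, it suffices to show $\eta(S,T)>-2$ for all disjoint $S,T\subseteq X$.

We have $\eta(\emptyset,\emptyset)=0$, so assume $S\cup T\ne\emptyset$. Each component $K$ of $G[X]-S-T$ is then a proper subset of $X$. Thus $d(K)\ge p$ if $|K|$ is odd, and $d(K)\ge2$ if $|K|$ is even.

With $m=|S|-|T|$ we have
$$\eta=tm-\rho(S)+\rho(T)+2e(T)+\sum_K\bigl(e(K,T)-c_K\bigr),$$
$$rm=h(S)-h(T)+2e(S)-2e(T)+\sum_K\bigl(e(K,S)-e(K,T)\bigr).$$
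Let $1/p\le\theta\le1/2$. Write $tm=(t-\theta r)m+\theta rm$, substitute the second identity into the first, and use $0\le\rho\le h$. This gives
$$\eta\ge(t-\theta r)m-(1-\theta)k+\sum_K g_K, \tag{9}$$
where
$$g_K=\theta\, e(K,S)+(1-\theta)\bigl(e(K,T)+h(K)\bigr)-c_K .$$

Each $g_K$ is nonnegative. If $e(K,T)+h(K)\ge1$, this follows from $d(K)\ge2$. Otherwise $c_K=1$ forces $|K|$ to be odd, and then $e(K,S)\ge p$.

If $X=V$, then $k=0$, and $\theta=t/r$ gives $\eta\ge0$. Now let $X$ be thin. There are three cases.

- If $m\ge1$, take $\theta=1/p$. By (8) and (9),
$$\eta\ge\frac{pt-r-(p-1)(p-2)}{p}\ge\frac{1-2p}{p}>-2 .$$
- If $m\le-1$, take $\theta=1/2$. Then $\eta\ge(r-2t-k)/2\ge0$.
- If $m=0$, take $\theta=1/2$. Since $|X|$ is odd, some $K$ has odd order. For it, $g_K\ge p/2-1\ge k/2$, so $\eta\ge0$. ∎

Let $G$ be a counterexample to Theorem 2 with the fewest vertices. It is connected, and by Lemma 8 it has a thin set. Since $|V|$ is even, the complement of a thin set is thin. Hence $G$ has two disjoint inclusion-minimal thin sets $X$ and $X'$.

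The set $W=V\setminus(X\cup X')$ has even size, possibly zero, so $d(W)$ is even. Delete $X\cup X'$ and splice the dangling edges in pairs. A good colouring of this smaller graph colours all edges of $G$ incident with $W$. Colour the edges between $X$ and $X'$ arbitrarily, and extend into $X$ and $X'$ by Lemma 8. The result is a good colouring of $G$, a contradiction. ∎

## 7. Proof of Theorem 3

The hypothesis and the oddness of $r$ give $r\ge3t+4$. In a good colouring, the *minority colour* of a vertex is the colour that appears $t$ times there.

For $b=t,t-2,\dots,1$ we construct a gadget $J_b$. All its vertices have degree $r$, and it has $2b+1$ dangling edges, all at one vertex called the root. It will have the following property.

$(P_b)$ In every good colouring, the number of dangling edges in the minority colour of the root is odd and at most $b$.

Let $J_t$ be one vertex with $2t+1$ dangling edges, completed to degree $r$ by loops. Loops contribute an even amount to each colour, so $(P_t)$ holds.

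For $b<t$, take $t-b$ copies of $J_{b+2}$ and attach all their dangling edges to a new root. Give this root $2b+1$ dangling edges. Its degree so far is the odd number
$$(t-b)(2b+5)+2b+1=\frac{(2t-2b+2)(2b+5)}{2}-4\le\frac{(t+3)(t+4)}{2}-4\le r .$$
The first inequality holds because the two integer factors sum to $2t+7$. Complete the degree to $r$ with loops.

To check $(P_b)$, suppose the new root has minority colour red. By $(P_{b+2})$, a copy whose root has minority colour red sends it an odd number of red edges. A copy whose root has minority colour blue sends it at least $(2b+5)-(b+2)=b+3$ red edges. One copy of the second kind would make the red degree at least
$$(b+3)+(t-b-1)>t .$$
So all $t-b$ copies send an odd number of red edges, and $(P_b)$ follows.

We finish as in [4]. By $(P_1)$, both colours appear on the three dangling edges of $J_1$. Take two adjacent vertices, attach $t+1$ copies of $J_1$ to each, and complete their degrees from $3t+4$ to $r$ with loops. In a good colouring each of these two vertices would see each colour at least $t+1$ times, which is impossible.

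To make the graph simple, replace every edge or loop $uv$ by a new copy of $K_{r,r}-xy$ together with the edges $ux$ and $yv$. In a good colouring every red degree is congruent to $t$ modulo $r-2t$. Sum the red degrees over each side of the copy and compare. Since $r-2t\ge2$, the edges $ux$ and $yv$ have the same colour. A good colouring of the simple graph would therefore give one of the original graph. ∎
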